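\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mfk}{\mathfrak}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\abn}{\mathrm{Abn}_{\G}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}_2}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{The Sard property in Carnot groups of rank 2 and step 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the endpoints of singular curves form a negligible set in every Carnot group of rank 2 and step 5, including the free one. This solves a problem left open by Boarotto and Vittone. The proof combines the local study of a quadratic dynamical system in $\R^3$ with a dimension count on coadjoint orbits.
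\end{abstract}

\maketitle

\section{Introduction}

Singular curves are the critical points of a map defined on an infinite-dimensional space, and the classical Morse--Sard theorem says nothing about the set they reach. In rank 2, the known positive results on Lie groups concern metabelian groups. In this paper we treat the first step at which a rank 2 Carnot group can fail to be metabelian.

Let $\G$ be a connected, simply connected nilpotent Lie group, with identity $e$, whose Lie algebra $\mfk g$ is generated by a subspace $\mfk g_1$. The dimension of $\mfk g_1$ is the \emph{rank}. When $\mfk g_1$ is the first layer of a stratification, $\G$ is a \emph{Carnot group}. A control $u\in L^1([0,1],\mfk g_1)$ determines the \emph{horizontal} curve $\gamma_u$ with $\gamma_u(0)=e$ and $\dot\gamma_u=(dL_{\gamma_u})_eu$. The \emph{endpoint map} is $F_e(u):=\gamma_u(1)$.

\begin{defi}
The curve $\gamma_u$ is \emph{singular} if $d_uF_e$ is not surjective. We write $\abn$ for the set of endpoints of singular curves.
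\end{defi}

The \emph{Sard problem} asks whether $\abn$ is negligible, see \cite{Agr} and \cite[Section 10.2]{Mon}. The answer is positive in step 2 and in filiform groups \cite{LMOPV,BNV}. F.~Boarotto and D.~Vittone \cite{BV} settled rank 2 and step 4, as well as rank 3 and step 3; the free groups of these types had been treated in \cite{LLMV,LMOPV}. The best result in rank 2 is due to E.~Le Donne, A.~Lerario, L.~Nalon, N.~Paddeu and L.~Rizzi \cite{LLNPR}, and covers all metabelian groups. In general Carnot groups, the Sard property holds for sufficiently regular controls \cite{LRT1}. For results on manifolds we refer to \cite{BR,BFPR,BPR}. The property has recently been shown to fail for some smooth distributions of rank 2 \cite{LRT2}, and also for an equiregular distribution \cite{WZ}.

Our main result is the following.

\begin{thm}\label{thm:main}
If $\G$ has rank $2$ and step at most $5$, then $\abn$ has Haar measure zero. In particular, this holds in every Carnot group of rank $2$ and step $5$.
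\end{thm}

The free group of rank 2 and step 5, which has dimension 14, is the open problem discussed in \cite[Section 5]{BV}. It is shown there that singular curves are concatenations of trajectories of a quadratic system in the Heisenberg group, and it is asked how these trajectories approach the equilibria. That system is our starting point.

The difficulty is that a singular curve may switch trajectory infinitely many times. Infinitely many independent choices are what produces a set of positive measure in \cite{LRT2}. Moreover, the trajectories tending to a degenerate equilibrium could a priori form a fractal family.

We first reduce the system to the single equation $\frac{d^2}{dy^2}C(x,y)=x$, where $C$ is a cubic polynomial. We then split the equilibria into three classes. Near those of the first class, a singular curve is equivalent to finitely many arcs depending analytically on parameters, and the classical Sard theorem applies. For the second class we only prove that the incoming trajectories form a rectifiable set. For the third and most degenerate class we make no local study at all. What compensates for the missing information is that degenerate cubics have few moduli: a dimension count then bounds the set of endpoints, however the curve switches. The identities used in this count come from automorphisms, as in \cite{LLMV,LMOPV}. The use of the divergence goes back to \cite{BR}, and nondegenerate equilibria were also studied in \cite{BCJPS}.

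Theorem~\ref{thm:main} does not settle the Sard problem in higher step or rank, and it gives no bound on the codimension of $\abn$.

Section~\ref{sec:prel} contains the normal form and the list of equilibria. In Section~\ref{sec:criteria} we prove two criteria for negligibility. The local study is carried out in Section~\ref{sec:local}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Two open problems are stated in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prel}

\subsection{Extremals}
Let $\F$ be the free Carnot group of rank 2 and step 5, with Lie algebra $\mfk f=\mfk f_1\oplus\dots\oplus\mfk f_5$. The layers have dimensions $2,1,2,3,6$, and $\mfk a:=\mfk f_3\oplus\mfk f_4\oplus\mfk f_5$ is an abelian ideal. We may assume that $\G$ is not abelian. Then $\mfk g=\mfk f/\mfk i$ for an ideal $\mfk i\subset\mfk a$, and we regard $\mfk g^*$ as a subspace of $\mfk f^*$. We set $n:=\dim\G$ and $\lambda\cdot g:=\lambda\circ\Ad_g$.

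Fix a basis $X_1,X_2$ of $\mfk f_1$, and write $X_{12}:=[X_1,X_2]$, $X_{iJ}:=[X_i,X_J]$ and $\lambda_J:=\lambda(X_J)$. The image of $d_uF_e$, right-translated to $e$, is spanned by the spaces $\Ad_{\gamma_u(t)}\mfk g_1$, see \cite[Proposition 2.3]{LMOPV}. Consider a nonconstant singular curve, parametrized with constant speed, and its lift $\gamma$ to $\F$. There is $\lambda\in\mfk g^*\setminus\{0\}$ such that $\lambda(t):=\lambda\cdot\gamma(t)$ vanishes on $\mfk f_1$. Differentiating, we find that $\lambda(t)$ belongs to
\[
\Z:=(\mfk f_1\oplus\mfk f_2)^\perp .
\]
We call \emph{extremal} any curve $\lambda\cdot\gamma(t)$ contained in $\Z$, with $\gamma$ a Lipschitz horizontal curve from $e$. The endpoint of $\gamma$, in $\F$ or in $\G$, is its \emph{displacement}.

The functions $k_i:=\lambda_{i12}$, $S_{ij}:=\lambda_{ij12}$ and $T_{lij}:=\lambda_{lij12}$, with $S$ and $T$ symmetric in $i,j$, are linear coordinates on $\Z$. If $p=(x,y)$ is the projection of $\gamma$ to $\mfk f_1$, the extremals are described by
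\begin{equation}\label{eq:ext}
\langle k,\dot p\rangle=0,\qquad \dot k=S\dot p,\qquad \dot S_{ij}=\sum_lT_{lij}\dot p_l,\qquad \dot T=0.
\end{equation}
The vector $b$ with components $b_j:=T_{12j}-T_{21j}=\lambda([X_{12},X_{j12}])$ is constant. It vanishes exactly when $\lambda$ annihilates the second derived algebra of $\mfk f$. \emph{Until Section~\ref{sec:proof} we only consider covectors with $b\ne0$.}

\subsection{A normal form}
Restriction identifies $\Z$ with $\mfk a^*$, on which the Heisenberg group $\F/\exp\mfk a$ acts. We call \emph{sheets} the orbits of this action. Every extremal lies in a sheet, and $\Z\cap\mfk g^*$ is a union of sheets. The group $\GL$ acts on $\F$ by graded automorphisms, and maps extremals to extremals.

Using $\GL$ we arrange that $b=(0,1)$. By \eqref{eq:ext}, $S$ is an affine function of $(x,y)$, and the derivative of $S-\mathrm{diag}(0,x)$ is totally symmetric. Hence there is a polynomial $C$ of degree at most 3 such that $S=\mathrm{diag}(0,x)-\mathrm{Hess}\,C$ and $k_1=-C_x$. It is unique up to affine functions of $y$. With $\theta:=k_2+C_y$, equations \eqref{eq:ext} become
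\begin{equation}\label{eq:model}
dC=\theta\,dy,\qquad d\theta=x\,dy .
\end{equation}
The point $(x,y,\theta)\in\R^3$ determines the covector, and this is a submersion of $\R^3$ onto the sheet. We pass freely from one picture to the other.

An \emph{equilibrium} is a point where $k=0$. It is \emph{degenerate} if $\det S=0$. Away from the equilibria, an extremal moves, possibly back and forth, along a trajectory of
\[
\V:=(\theta-C_y)\,\partial_x+C_x\,\partial_y+xC_x\,\partial_\theta .
\]
When we say that a trajectory \emph{tends to} an equilibrium, in either time direction, we always require that it does so with finite length. Let $\Sigma\subset\Z$ be the union of the equilibria and of the trajectories tending to one. It is a Borel cone, and it contains both ends of any extremal that meets an equilibrium.

\begin{lemma}\label{lem:null}
The set $\Sigma$ is negligible in every sheet.
\end{lemma}

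\begin{proof}
The field $\V$ is divergence-free, and its zeros lie in the surface $\theta=C_y$. Let $K$ be a compact set of zeros and $K_\varepsilon$ its $\varepsilon$-neighborhood. The points whose trajectory stays in $K_\varepsilon$ after time $j$ form a set of volume at most $|K_\varepsilon|$, and these sets increase with $j$. Let $j\to\infty$ and then $\varepsilon\to0$. Negative times are treated in the same way.
\end{proof}

Moving the origin to $(x_0,y_0)$ replaces $C$ by
\begin{equation}\label{eq:transl}
C(x+x_0,y+y_0)-\tfrac12x_0y^2 .
\end{equation}
The linear map $(x,y)\mapsto(\alpha x+\epsilon y,\beta y)$, followed by division of the covector by $\alpha^2\beta^3$, preserves $b=(0,1)$ and replaces $C$ by
\begin{equation}\label{eq:lin}
\big(C(\alpha x+\epsilon y,\beta y)-\tfrac16\epsilon\beta^2y^3\big)/(\alpha\beta^2).
\end{equation}

A \emph{fold} is a curve $x=\xi(y)$ along which $C_x=0$. Given a fold, let $C^*(y):=C(\xi(y),y)$ and
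\[
w:=x-\xi(y),\quad v:=C-C^*(y),\quad P:=\theta-(C^*)'(y),\quad G:=\xi-(C^*)''.
\]
Then \eqref{eq:model} reads
\begin{equation}\label{eq:fold}
dv=P\,dy,\qquad dP=(G(y)+w)\,dy .
\end{equation}
On the fold, the equilibria are the points with $P=0$, and $\det S=-C_{xx}G$.

\subsection{The list of degenerate equilibria}
Place the origin $o$ at a degenerate equilibrium. We may assume that $C$ has no terms of degree less than 2, and its quadratic part is then degenerate. We distinguish the following types, up to \eqref{eq:lin}.

If $C_{xx}(o)\ne0$ we can take
\[
C=\tfrac12x^2+c_1x^3+c_2x^2y+c_3xy^2+c_4y^3 .
\]
There is a unique fold through $o$. For it, $v=w^2(\frac12h(y)+c_1w)$ with $h(0)=1$, and
\[
G=-6c_4\,y+c_3(6c_3-1)\,y^2+2c_2c_3(1-10c_3)\,y^3+O(y^4).
\]
\begin{itemize}
\item[($A_j$)] For $j=1,2,3$: $G$ vanishes to order exactly $j$. We set apart the case $c_4=0$, $c_3=\frac1{12}$, which we call $A_2^*$ and exclude from $A_2$.
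\end{itemize}
If $C_{xx}(o)=0$, the quadratic part is $\delta y^2$.
\begin{itemize}
\item[($B_1$)] $C=c_1(\frac13x^3-\kappa xy^2)+c_4y^3+\delta y^2$, with $c_1\kappa\delta\neq0$.
\item[($B_2$)] $C=c_2x^2y+c_4y^3+\delta y^2$, with $c_2\delta\ne0$.
\item[($H$)] $C=\pm(\frac13x^3-\kappa xy^2)+c_4y^3$, with $\kappa\ne0$, and $\chi(s):=C(s,1)$ satisfies $\chi'\notin\{0,\frac16\}$ at all real roots of $6\chi(s)=s$.
\end{itemize}
All other degenerate equilibria are called \emph{residual}.

A non-residual degenerate equilibrium is isolated among the degenerate equilibria in $\R^3$. Indeed, $C_{xx}G\neq0$ on the folds near $o$, except at $o$. In type $B_2$ there are also equilibria over the line $y=0$, where $\det S=-4c_2^2x^2$.

We say that a union of sheets \emph{depends on $m$ parameters} if, up to $\GL$, each of its sheets meets a fixed semialgebraic set of dimension at most $m$.

\begin{lemma}\label{lem:moduli}
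The sheets containing a residual equilibrium depend on $1$ parameter. Those containing an equilibrium of type $A_2^*$, $A_3$, $B_2$ or $H$ depend on $2$ parameters.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:transl} and \eqref{eq:lin} reduce the cubics in question to a semialgebraic family of dimension $m$. Allowing for the scalar factor, the sheets depend on $m+1$ parameters. If the reduced cubics are homogeneous of degree 3, then $m$ parameters suffice, because the covector at the origin lies in $\mfk f_5^*$ and can be rescaled by a dilation.

In types $A_2^*$ and $A_3$, the choice $\alpha=\beta^2$ sends $(c_1,c_2)$ to $(\beta^2c_1,\beta c_2)$, which leaves one modulus. In type $B_2$ we can make $c_2=\delta=1$. Type $H$ is a homogeneous family of dimension 2. This proves the second claim.

For the first claim we reduce the residual cubics to finitely many cubics and a one-dimensional homogeneous family.

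If $C_{xx}(o)\ne0$ and $G=O(y^4)$, then $c_4=0$ and there are two possibilities. Either $c_2=0$ and $c_3\in\{0,\frac16\}$, and we rescale $c_1$ to $0$ or $\pm1$; or $c_3=0\neq c_2$, and a translation in $y$ and a rescaling give $c_1x^3+x^2y$.

If $C_{xx}(o)=0\ne\delta$, a shear leaves the cubics $c_1x^3+c_4y^3+\delta y^2$ and $c_3xy^2+c_4y^3+\delta y^2$. In the first one, we can remove $\delta$ by a translation in $y$ if $c_4\ne0$, and otherwise rescale to $\pm x^3+y^2$. In the second one, we can remove $\delta$ by a translation in $x$ if $c_3\ne\frac12$, and otherwise reduce to $\frac12xy^2+y^2$.

Finally, a homogeneous cubic with no term in $x^3$ reduces to $x^2y+c_4y^3$, $c_3xy^2+y^3$ or $c_3xy^2$. The other homogeneous cubics reduce to $\pm(\frac13x^3-\kappa xy^2)+c_4y^3$. They are of type $H$ unless $\kappa=0$ or $c_4$ takes one of finitely many values, depending semialgebraically on $\kappa$.
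\end{proof}

\section{Two criteria for negligibility}\label{sec:criteria}

\subsection{Finite concatenations}
An \emph{isotropic family} is an analytic map $(\lambda,g)$ from an analytic manifold to $\Z\times\F$ such that $\lambda(dg\,g^{-1})=0$. For example, take the initial covectors and the displacements of the compact pieces of trajectories. This family is isotropic, because $\lambda$ annihilates the differential of the endpoint map. Isotropy is preserved by the reversal $(\lambda,g)\mapsto(\lambda\cdot g,g^{-1})$. It is also preserved by the concatenation of $(\lambda,g)$ and $(\lambda\cdot g,g')$ into $(\lambda,gg')$.

A \emph{link} is a trajectory that tends to an equilibrium at both ends. A \emph{chain} is an infinite sequence of distinct nondegenerate equilibria, together with links joining consecutive ones.

\begin{defi}
A type of degenerate equilibria is \emph{tame} if the following hold.
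\begin{itemize}
\item[(T1)] The pairs (initial covector, displacement) of the half-trajectories tending to equilibria of this type lie in countably many isotropic families.
\item[(T2)] If $o$ is of this type, no chain converges to $o$, and there is a neighborhood of $o$ containing no link with an end at $o$.
\end{itemize}
The type is \emph{thin} if, for every semialgebraic set $\mathcal C\subset\Z$ of equilibria of this type, the trajectories tending to $\mathcal C$ are covered by countably many Lipschitz images of $\R^{\dim\mathcal C+2}$.
\end{defi}

The equilibria of a given type form a semialgebraic set. We cover it by countably many analytic charts, with parameter $a$, on which the reduction to normal form is analytic.

\begin{lemma}\label{lem:stable}
Let $(x,y,\theta)$ be analytic functions of $(\varrho,Z,a)$, with $\varrho\in\R$ and $Z\in\R^2$. Suppose that in these variables the trajectories solve an analytic system $\varrho\,dZ/d\varrho=\Phi(\varrho,Z,a)$. Let $Z_0(a)$ be a zero of $\Phi(0,\cdot,a)$ at which $\partial_Z\Phi$ is hyperbolic and has negative trace. Then the trajectories with $Z\to Z_0(a)$ as $\varrho\to0^+$ satisfy the requirements of (T1) and of thinness.
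\end{lemma}

\begin{proof}
Use the time $s=-\log\varrho$. These trajectories fill a stable manifold of dimension at most 2, which is analytic jointly with $a$. The Lyapunov--Perron construction shows that they extend holomorphically in the initial point and in $a$, with locally uniform exponential convergence. Their displacements up to time $s$ are therefore isotropic families which converge, locally in $C^1$, to an analytic family.
\end{proof}

\begin{lemma}\label{lem:nondeg}
A nondegenerate equilibrium has a neighborhood containing no link. If $\det S>0$, no trajectory tends to it. If $\det S<0$ (a \emph{saddle}), exactly four do; they depend analytically on the saddle and satisfy (T1).
\end{lemma}

\begin{proof}
If $\det S>0$, then \eqref{eq:ext} shows that $Q:=\langle S^{-1}k,k\rangle$ satisfies $|\dot Q|\lesssim|\dot p|\,|Q|$. Thus $k$ cannot reach 0 in finite length. If $\det S<0$, the equilibria form a normally hyperbolic curve in $\R^3$, with normal eigenvalues $\pm\sqrt{-\det S}$. The flow is then locally topologically equivalent to the product of a planar saddle and a line. The proof of Lemma~\ref{lem:stable} applies to the strong stable and unstable manifolds.
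\end{proof}

\begin{prop}\label{prop:tame}
Consider the extremals in $\mfk g^*$ that meet no degenerate equilibria other than tame ones. Their displacements form a negligible subset of $\G$.
\end{prop}

\begin{proof}
Suppose that the extremal is at an equilibrium $o$ at time $t_0$. Let $K$ be the set of times near $t_0$ at which $k=0$. We claim that $\gamma$ is constant on $K$.

On a gap of $K$ the extremal stays in one trajectory. Either it runs through the whole trajectory, which is then a link, or it returns to the end it came from. In the second case $\gamma$ has the same value at the two ends of the gap.

If $o$ is nondegenerate, only the second case occurs. Moreover $S\dot p=\dot k=0$, and hence $\dot p=0$, almost everywhere on $K$. Since $\gamma$ is Lipschitz, the claim follows.

Let $o$ be degenerate, and suppose that the extremal meets another equilibrium at a nearby time $t_1$, say $t_1>t_0$. Let $t'$ be its last visit to $o$ before $t_1$. By the previous case, on each compact subinterval of $(t',t_1]$ it makes finitely many moves between distinct equilibria, each along a link. So either one link ends at $o$, or we obtain, after erasing loops, a chain converging to $o$. Both contradict (T2). Hence the extremal is at $o$ at all times of $K$, so that $\dot p=0$ almost everywhere on $K$. By (T2) no gap is a link, and the claim follows again.

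By compactness, we can split $[0,1]$ into finitely many intervals of the following kind. On each of them, the initial covector and the displacement are those of a compact piece of trajectory (possibly a point), of a half-trajectory, or of a reversed half-trajectory. Each such pair lies in one of countably many isotropic families.

Fix a finite sequence of these families. The conditions that consecutive covectors match and belong to $\mfk g^*$ define an analytic set, which is a countable union of analytic manifolds. On each manifold the total displacement is an analytic map to $\G$. Its differential is everywhere annihilated by a nonzero covector, so its image is negligible by Sard's theorem.
\end{proof}

\subsection{A dimension count}
We regard $D\in\mfk{gl}_2$ as a derivation of $\mfk f$ and set
\[
N_D(\lambda,g):=\lambda\Big(\frac{d}{ds}\Big|_{s=0}e^{sD}(g)\,g^{-1}\Big),\qquad g\in\F .
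\]
The automorphisms $e^{sD}$ map horizontal curves to horizontal curves. Therefore $N_D(\lambda,g)=0$ whenever $g$ is the displacement of an extremal starting at $\lambda$. We also have
\[
N_D(\lambda,gg')=N_D(\lambda,g)+N_D(\lambda\cdot g,g').
\]
In particular $N_D(\lambda,\cdot)$ is an additive character of the stabilizer of $\lambda$, with differential $\lambda\circ D$. If both $\lambda$ and $\lambda\circ D$ belong to $\mfk g^*$, then $N_D(\lambda,\cdot)$ descends to $\G$.

For $\lambda\in\Z\cap\mfk g^*$, let $d(\lambda)$ be the dimension of its sheet. Let $\nu(\lambda)$ be the dimension of the image of $(\lambda\circ\mfk{gl}_2)\cap\mfk g^*$ in $\mfk g^*/(\lambda\circ\ad\,\mfk g)$. This quotient is the dual of the Lie algebra of the stabilizer. Denote by $\Z_{\nu,d}$ the semialgebraic cone in $\Z\cap\mfk g^*$ on which the two invariants take the values $\nu$ and $d$.

\begin{lemma}\label{lem:count}
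If a semialgebraic union of sheets $\mathcal O$ depends on $m$ parameters, then $\dim(\mathcal O\cap\Z_{\nu,d})\le m+\nu+d$. Moreover, $\Z_{\nu,3}$ is a union of sheets.
\end{lemma}

\begin{proof}
Let $M$ be the sheet of $\lambda\in\Z_{\nu,d}$. The tangent space to $\GL\cdot M$ at $\lambda$ is $\lambda\circ\mfk{gl}_2+T_\lambda M$. We have $T_\lambda M\subset\mfk g^*$, and any element of $\Z$ lying in $\lambda\circ\ad\,\mfk g$ belongs to $T_\lambda M$. So this tangent space meets $\mfk g^*$ in dimension at most $\nu+d$. Hence $\dim((\GL\cdot M)\cap\Z_{\nu,d})\le\nu+d$, and the first claim follows.

If $d=3$, then $\exp\mfk a$ acts transitively on the covectors having the same restriction to $\mfk a$ as $\lambda$. So $M$ lies in a coadjoint orbit. Finally, $\nu$ is constant on coadjoint orbits, because $(\lambda\cdot g)\circ D-(\lambda\circ D)\cdot g$ is tangent to the orbit.
\end{proof}

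\begin{prop}\label{prop:count}
Let $\mathcal S\subset\Z_{\nu,d}$ be a cone covered by countably many Lipschitz images of $\R^{\nu+d+1}$. Then the displacements of the extremals that start in $\mathcal S$ and end in $\Sigma$ form a negligible set $E\subset\G$.
\end{prop}

\begin{proof}
For the skew form $\lambda([\cdot,\cdot])$, the subspace $\mfk a$ is isotropic and its pairing with $\mfk f$ has rank $d$. So the form has rank at least $2d$, and the stabilizer of $\lambda$ in $\G$ has dimension at most $n-2d$.

Let $\mathcal Y$ be the semialgebraic set of the triples $(\lambda,\mu,g)\in\Z_{\nu,d}\times\Z\times\G$ such that $\mu=\lambda\cdot g$ and $N_D(\lambda,g)=0$ whenever $\lambda\circ D\in\mfk g^*$. For fixed $\lambda$, the covector $\mu$ lies in a sheet of dimension $d$. For fixed $(\lambda,\mu)$, the element $g$ lies in a coset of the common kernel of $\nu$ independent characters of the stabilizer. This coset has dimension at most $n-2d-\nu$.

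By cell decomposition, $\mathcal Y$ is a finite union of pieces with the following property. On each piece, $\mu$ is a semialgebraic function of $\lambda$ and of $d$ of its own coordinates $\zeta$, while $g$ is a semialgebraic function of $(\lambda,\zeta)$ and of a further variable $\eta\in\R^{n-2d-\nu}$. Semialgebraic functions are Lipschitz on each set of a countable Borel partition of their domain.

Substitute for $\lambda$ one of the Lipschitz maps $\lambda(q)$, $q\in\R^{\nu+d+1}$, which cover $\mathcal S$. The variable $(q,\zeta,\eta)$ ranges in $\R^{n+1}$. For fixed $q$, the condition $\mu\in\Sigma$ confines $\zeta$ to a negligible subset of $\R^d$, by Lemma~\ref{lem:null}. By Fubini's theorem it defines a negligible subset of $\R^{n+1}$. The image of this set under $(q,\zeta,\eta)\mapsto(|\lambda|,g)$ is negligible in $\R\times\G$. Since $\mathcal S$ and $\Sigma$ are cones, countably many such images cover $(0,\infty)\times E$.
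\end{proof}

\section{Trajectories near the degenerate equilibria}\label{sec:local}

In this section we prove the following result.

\begin{prop}\label{prop:local}
The types $A_1$, $A_2$ and $B_1$ are tame. All the non-residual types are thin.
\end{prop}

We always work in a small neighborhood of the equilibrium $o$.

\subsection{Arcs and spirals}
Consider a fold through $o$, and a region in which $v$ increases with $|w|$ on both sides of the fold. An \emph{arc} is a maximal piece of trajectory, or of chain, on which $w\neq0$ and $y$ is monotone. It is \emph{positive} or \emph{negative} according to the sign of $w$. Along an arc, $v$ is a positive function of $y$, and
\[
v''=G(y)+w .
\]
When a trajectory crosses the fold, $w$ changes sign and $y$ reverses its direction.

A \emph{spiral} is an infinite sequence of arcs of alternating signs, converging to $o$, such that consecutive arcs have a common end on the fold and lie on the same side of it in the variable $y$. A trajectory that tends to $o$ within the region is eventually either a spiral or a \emph{last arc}, along which $v,P\to0$ as $y\to0$.

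Assume that $G$ is continuous, and that on each side of $0$ it agrees with an analytic function vanishing to order $j\ge0$. Let a spiral be given.

Two consecutive arcs $v_+$ and $v_-$ have the same value and slope at their common end, and $(v_+-v_-)''>0$. So the positive arc is strictly longer. After changing $y$ into $-y$ if necessary, the positive arcs are traversed from left to right. Their right ends then increase to $0$. A positive arc with two ends on the fold cannot be convex, so $G<0$ somewhere on it. We conclude that
\begin{equation}\label{eq:side}
y<0,\qquad f:=-G>0,\qquad w\,dy\ge0\qquad\text{along the spiral.}
\end{equation}

Let $I(y):=\int_y^0f$. By \eqref{eq:fold}, $d(P-I(y))=w\,dy$, so $P-I(y)$ increases to $0$. Define $y_*<0$ by $P=I(y)-I(y_*)$. Then $y_*$ increases to $0$, and $f_*\,dy_*=w\,dy$, where $f_*:=f(y_*)$. Let $\bar f=\bar f(y,y_*)$ be the mean value of $f$ between $y$ and $y_*$, so that $P=(y_*-y)\bar f$. Set
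\begin{gather*}
\varphi(\eta):=\int_{y_*}^\eta\big(I(y_*)-I\big),\qquad \Delta:=v+\varphi(y),\\
W:=\int_0^ws\,v_w(s,y)\,ds,\qquad J:=\int_0^wv_y(s,y)\,ds,\qquad N:=\Delta-W/\bar f .
\end{gather*}
The function $\varphi$ is convex and nonnegative. Also $|W|\le|w|v$ and $dW=w\,dv-J\,dy$. The quantity $\Delta$ is the height that the current arc would reach if the term $w$ were dropped from its equation.

\begin{lemma}\label{lem:spiral}
Along a spiral we have $v\le\Delta\le\varphi(0)\lesssim|y_*|^{j+2}$ and $|y|\lesssim|y_*|$. Moreover,
\begin{equation}\label{eq:N}
dN=\Big[\frac{f_*}{\bar f}\,\frac Jw+\frac Ww\,\frac{f_*\,\partial_y\bar f+w\,\partial_{y_*}\bar f}{\bar f^{\,2}}\Big]\,dy_* .
\end{equation}
It is impossible that $N/\Delta\to1$ and that the bracket is eventually bounded in modulus by $\frac32N/|y_*|$.
\end{lemma}

\begin{proof}
We compute $d\Delta=(y_*-y)w\,dy$ and $d(\Delta-\varphi(0))=-yw\,dy\ge0$. Since $\Delta-\varphi(0)\to0$, we get $\Delta\le\varphi(0)$. The bound on $y$ follows from $\varphi(y)\le\varphi(0)$.

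Next, $d\Delta=w\,dv/\bar f$. Hence $dN=J\,dy/\bar f+W\,d\bar f/\bar f^{\,2}$, which is \eqref{eq:N}. In the last situation, Gronwall's lemma would give $N\gtrsim|y_*|^{3/2}$, whereas $\Delta\lesssim y_*^2$.
\end{proof}

\subsection{Common features of the types $A$}
Here $J/w=O(v)$ and $W/w=(\frac23+o(1))v$. The saddles are the equilibria with $G>0$. The four trajectories tending to a saddle correspond to the two signs of $w$ and the two sides in $y$. We write $r:=|y|$.

\begin{lemma}\label{lem:outward}
On a side of $y=0$ where $G>0$, consider an arc that starts with $v=P=0$, possibly at $o$, and moves away from $y=0$. Then it does not come back to the fold. If the arc is negative, then $|w|\lesssim G$ and $P^2\lesssim G^3$ along it.
\end{lemma}

\begin{proof}
A positive arc is convex. On a negative arc we have $W<0$, and $\mathcal E:=\frac12P^2-Gv-W$ satisfies $d\mathcal E=(J-G'v)\,dy$. Now $|J|\lesssim-W\le\mathcal E+Gv$ and $G=o(dG/dr)$. So, for a constant $K$,
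\[
\frac{d\mathcal E}{dr}\le K\mathcal E-\frac v2\,\frac{dG}{dr}.
\]
Thus $e^{-Kr}\mathcal E$ decreases strictly from $0$, while $\mathcal E\geq0$ on the fold. The two bounds follow from $\mathcal E<0$.
\end{proof}

Consequently, \emph{no chain converges to $o$}. Indeed, at each saddle of such a chain near $o$, the two arcs would have to be those pointing towards $y=0$. The chain would be a spiral, and by \eqref{eq:side} a spiral meets no saddle.

\begin{lemma}\label{lem:positive}
The trajectories with a positive last arc satisfy the requirement of thinness.
\end{lemma}

\begin{proof}
A positive arc solves $v_{rr}=\Phi(r,v,a)$, where $\Phi$ is nondecreasing in $v$ and $K$-Lipschitz in $a$. Take two last arcs defined on $(0,r_0]$, on the same side, with parameters $a$ and $\tilde a$. Let $z$ be their difference and $\ell:=Kr_0|a-\tilde a|$.

As long as $z\ge0$ we have $z_{rr}\ge-K|a-\tilde a|$. If $z(r_0)\ge0$ and $z_r(r_0)<-\ell$, then $z_r<0$ on all of $(0,r_0]$, contradicting $z(0)=0$. The same applies to $-z$. Hence, at $r_0$,
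\[
|z-z_r|\le|z+z_r|+2\ell .
\]
So $v-v_r$ is a Lipschitz function of $(v+v_r,a)$ at $r_0$. It remains to apply the flow and to let $r_0$ vary over the rationals.
\end{proof}

\begin{lemma}\label{lem:amplitude}
If $G$ vanishes to order $j=2$ or $3$, then $\liminf\Delta/f_*^2>0$ along any spiral.
\end{lemma}

\begin{proof}
Suppose that $\Delta\le\eta f_*^2$, with $\eta$ small. Then $|w|\lesssim\sqrt\eta\,f_*$ and $|y-y_*|\lesssim\sqrt{\eta f_*}\lesssim\sqrt\eta\,|y_*|$. So $N=(1+O(\sqrt\eta))\Delta$, and \eqref{eq:N} gives
\[
|dN|\le\big(\tfrac j3+O(\sqrt\eta)+o(1)\big)N\,dy_*/|y_*| .
\]
On the other hand, $d\log f_*^2=-(2j+o(1))\,dy_*/|y_*|$. Thus $N/f_*^2$ increases whenever $\Delta\le\eta f_*^2$.
\end{proof}

Below, $\partial$ denotes the operator $r\,d/dr$, and Lemma~\ref{lem:stable} is applied with $Z=(U,\partial U)$.

\subsection{Case I: type $A_1$}
Along a spiral, Lemma~\ref{lem:spiral} gives $|w|\lesssim|y_*|^{3/2}$. If $f\sim f_0|y|$, then $\bar f\sim\frac12f_0(|y|+|y_*|)$, and both partial derivatives of $\bar f$ tend to $-\frac12f_0$. Hence $N/\Delta\to1$, and the bracket in \eqref{eq:N} is bounded by $(\frac43+o(1))N/|y_*|$. So there are no spirals.

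On a last arc, $M(r):=\max_{[0,r]}v$ satisfies $M\lesssim r^3+r^2\sqrt M$. Hence $M\lesssim r^3$ and $v\sim\frac16G'(0)y^3$, so the arc lies on the side where $G>0$. By Lemma~\ref{lem:outward} it is not part of a link near $o$, and (T2) holds. With $v=r^3U$ and $\varrho=r^{1/2}$, the equation becomes
\[
\partial^2U+5\partial U+6U=|G'(0)|+O(\varrho),
\]
which is analytic near $U=|G'(0)|/6$. By Lemma~\ref{lem:stable}, $A_1$ is tame and thin.

\subsection{Case II: types $A_2$ and $A_2^*$}
Here $G\sim g_2y^2$, with $g_2=c_3(6c_3-1)\ne0$.

We first exclude spirals. Give $(y,w,P)$ the weights $(1,2,3)$. The leading part of $\V$ is
\[
\dot y=w,\qquad\dot w=P,\qquad\dot P=(g_2y^2+w)w .
\]
It induces a vector field on the sphere of the weighted blow-up. This field has finitely many zeros. They are given by $w=P=0$, and by $w=\tau y^2$, $P=2\tau^2y^3$, where
\begin{equation}\label{eq:tau}
6\tau^2-\tau=g_2,\qquad\text{that is,}\qquad\tau\in\{c_3,\tfrac16-c_3\}.
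\end{equation}
The function $L:=P-\frac13g_2y^3$ satisfies $\dot L=w^2$, and does not vanish at these zeros. Hence no closed orbit or cycle of connections meets $\{L=0\}$. Use $(y,w)$ as coordinates on the surface $L=-1$, which represents the hemisphere $\{L<0\}$. There the field is a positive multiple of
\[
(w+\tfrac13w^2y)\,\partial_y+(\tfrac13g_2y^3-1+\tfrac23w^3)\,\partial_w,
\]
whose divergence is $\frac73w^2$. So $\{L\le0\}$ contains no closed orbit and no cycle of connections.

Along a spiral $P-I(y)<0$, so its limit set on the sphere lies in $\{L\le0\}$. We use the Poincar\'e--Bendixson theorem for asymptotically autonomous systems \cite{Th,BH}. It states that, when there are finitely many zeros, such a limit set is a single zero, or else contains a closed orbit or a cycle of connections. The spiral therefore converges to a zero, necessarily one with $w=P=0$. This means that $v=o(y^4)$ and $P=o(y^3)$, and it contradicts Lemma~\ref{lem:amplitude}.

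On a last arc, $M\lesssim r^4+r^2\sqrt M$. So $U:=v/r^4$ and $\partial U$ are bounded, and
\[
\partial^2U+7\partial U+12U=g_2\pm\sqrt{2U}+O(r).
\]
Multiplying by $\partial U$, we see that $\int(\partial U)^2\,dr/r<\infty$. Hence $U$ converges to a rest point $\tau^2/2>0$, with $\tau$ as in \eqref{eq:tau} and of the same sign as $w$. The characteristic polynomial there is $\mu^2+7\mu+12-1/\tau$. In type $A_2$ we have $\tau\ne\frac1{12}$, and Lemma~\ref{lem:stable} applies with $\varrho=r$. In type $A_2^*$ all last arcs are positive, and thinness follows from Lemma~\ref{lem:positive}.

It remains to exclude links ending at $o$. If $g_2>0$ we use Lemma~\ref{lem:outward}. If $g_2<0$ there are no saddles nearby, so both ends would be at $o$. This is impossible, because $P-\int_0^yG$ increases strictly along trajectories. Thus $A_2$ is tame.

\subsection{Case III: type $A_3$}

\emph{Step 1: along a spiral, $|w|\lesssim f$ and $|P|\lesssim f^{3/2}$.}
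If $w\ge f$ and $P\ge0$ at some point of a positive arc, then $v$ is convex and increasing from there on, and the arc cannot return to the fold. Suppose that $w$ reaches $2f$. At the first such point, $P\ge-Kf^2/r$. We follow the arc while $P<0$, over a $y$-interval of length $O(f/r)$. There $v$ and $f$ change by a factor $1+o(1)$, so $v''\ge f/2$. Hence $P$ reaches $0$ while $w>f$, a contradiction.

So $w\le2f$ and $|v''|\le f$ on positive arcs. Following the arc for a length $\sqrt f$ in the direction in which $v$ increases, we get $|P|\lesssim f^{3/2}$. The same bounds follow on negative arcs, because $v''\le-f$ there.

\emph{Step 2: there are no spirals.}
Put $\rho:=w/f$ and $\varepsilon:=-f'(y)/\sqrt f\asymp r^{1/2}$. Rescale the time $t$ of $\V$ by $ds=\sqrt f\,dt$, and denote $d/ds$ by a prime in the rest of this step. From $\dot y=v_w$, $\dot w=P-v_y$ and $\dot P=(w-f)v_w$ we obtain
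\begin{equation}\label{eq:rho}
\rho''=\rho^2-\rho+\tfrac72\varepsilon\rho\rho'+O(\varepsilon^2),\qquad(1/\varepsilon)'=\tfrac16\rho+O(\varepsilon^2).
\end{equation}
By Step 1 and Lemma~\ref{lem:amplitude}, $\rho^2+\rho'^2$ stays between two positive constants. By \eqref{eq:rho}, the long-time averages of $\rho$ agree with those of $\rho^2$, which are bounded below. Hence $\varepsilon\asymp1/s$.

For a small constant $\eta>0$, the function
\[
\mathcal H:=\tfrac12\rho'^2+\tfrac12\rho^2-\tfrac13\rho^3+\varepsilon\big(\tfrac76+\eta\rho\big)\rho'^3
\]
satisfies, for some $c>0$,
\[
\mathcal H'=\varepsilon\rho'^2\big(\tfrac72\rho^2+3\eta\rho^2(\rho-1)+\eta\rho'^2\big)+O(\varepsilon^2|\rho'|)\ge\frac{c\,\rho'^2}{s}-\frac K{s^3}.
\]
So $\mathcal H$ converges and $\int\rho'^2\,ds/s<\infty$.

Fix a small $z_0>0$. Call a time $s$ \emph{active} if $(\rho,\rho')$ is at distance at least $z_0$ from $(1,0)$. For large active $s$ we have $\int_s^{s+1}\rho'^2\gtrsim1$. So there are arbitrarily large inactive times, whatever $z_0$ is, and $\mathcal H\to\frac16$. If $s_1$ is large and active, integration of $\mathcal H'$ gives
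\[
\tfrac16-\mathcal H(s)\gtrsim1/s_1\qquad\text{for }s\in[s_1/2,s_1].
\]
At the inactive times of this interval, $z:=|1-\rho|$ then satisfies $z^2\gtrsim1/s_1$ and $|z'|\le2z$. By \eqref{eq:rho}, $z''\ge z/2$. Hence inactive subintervals have length $O(\log s_1)$, and there is an active time in $[s_1-K\log s_1,\,s_1-1]$.

Every crossing of the fold is active, so there are arbitrarily large active times. It follows that $\int\rho'^2\,ds/s\gtrsim\int ds/(s\log s)=\infty$, a contradiction.

\emph{Step 3: last arcs.}
The positive ones are covered by Lemma~\ref{lem:positive}. A negative last arc cannot be concave, so it lies on the side where $G>0$. Let $\tau$ be the primitive of $-dr/\sqrt G$ that equals $r^{-1/2}$ times an analytic function of $r$. Then $U:=v/G^2$ solves
\begin{equation}\label{eq:U}
U_{\tau\tau}=1-\sqrt{2U}+\frac{21}\tau U_\tau+\frac1{\tau^2}\Psi\big(\tfrac1\tau,\sqrt U,U_\tau,a\big),
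\end{equation}
with $\Psi$ analytic. By Lemma~\ref{lem:outward}, $U$ and $U_\tau$ are bounded.

The energy $\mathcal E:=\frac12U_\tau^2-U+\frac13(2U)^{3/2}+\frac16$ has derivative $21U_\tau^2/\tau+\tau^{-2}\Psi U_\tau$. So it converges, and $\int U_\tau^2\,d\tau/\tau<\infty$. The solution then accumulates at the only rest point $(\frac12,0)$, which is the strict minimum of $\mathcal E$. Therefore it converges to that point.

Let $\Psi_0$ be the value of $\Psi$ at $(U,U_\tau)=(\frac12,0)$. For $K$ large, set
\[
\tilde{\mathcal E}:=\mathcal E-\tau^{-2}\Psi_0\,(U-\tfrac12)+K\tau^{-4}\asymp(U-\tfrac12)^2+U_\tau^2+\tau^{-4}.
\]
Then $\tilde{\mathcal E}_\tau\gtrsim-\tau^{-2}\tilde{\mathcal E}-\tau^{-3}\tilde{\mathcal E}^{1/2}$. Integrating from infinity, we get $U-\frac12=O(\tau^{-2})$.

Now let $z$ be the difference of two such solutions, with parameters $a$ and $\tilde a$. By \eqref{eq:U}, $m:=(z^2+z_\tau^2)^{1/2}$ satisfies
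\[
m_\tau\gtrsim-\tau^{-2}(m+|a-\tilde a|),\qquad m\to0 .
\]
Hence $m\lesssim|a-\tilde a|$. The negative last arcs thus split into countably many sets, on each of which the constants are uniform and the arc is a Lipschitz function of $a$. So $A_3$ is thin.

\subsection{Case IV: type $B_1$}
By \eqref{eq:lin} with $\alpha=-1$, we may assume that $\delta>0$. Set $\tilde x:=x\operatorname{sgn}c_1$ and $q:=|c_1|(\frac13\tilde x^3-\kappa\tilde xy^2)$. Wherever $y$ is monotone, \eqref{eq:model} gives
\begin{equation}\label{eq:q}
q''=-2\delta+x-6c_4y<0 .
\end{equation}
Suppose that a trajectory tends to $o$ with $y$ monotone. Then $U:=q/y^2\to-\delta$. With $\varrho=r^{1/3}$, the quotient $x/\varrho^2$ is analytic in $(\varrho,U)$, and
\begin{equation}\label{eq:B}
\partial^2U+3\partial U+2U=-2\delta+O(\varrho).
\end{equation}
So Lemma~\ref{lem:stable} applies to these trajectories.

If $\kappa<0$, then $y$ is monotone along all trajectories and $o$ is the only equilibrium. By \eqref{eq:q} there are no links near $o$, and we are done.

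Let $\kappa=\sigma^2$ with $\sigma>0$, and put $\bar q(y):=\frac23|c_1|\sigma^3|y|^3$. In the region $R:=\{\tilde x<-\sigma|y|\}$ there are no equilibria and $y$ is monotone. There $\bar q-q$ is positive and strictly convex in $y$, and it vanishes on $\partial R$. So no piece of trajectory in $R$ has both ends on $\partial R$. Moreover, a trajectory that meets $\partial R$ crosses it. It follows that links avoid $\overline R$, except for their ends. It also follows that a trajectory tending to $o$ is eventually inside $R$, where it is covered by \eqref{eq:B}, or eventually outside $\overline R$.

It remains to show that no trajectory or chain converges to $o$ outside $R$. We use the fold $\tilde x=\sigma|y|$. It carries no saddles, and $G=-2\delta+O(r)$. Outside $R$ we have
\[
v=q+\bar q=|c_1|w^2\big(\sigma|y|+\tfrac13w\operatorname{sgn}c_1\big)\ge\tfrac13|c_1|\sigma|y|w^2=|yJ/w| .
\]
At a saddle on $\partial R$, the two trajectories outside $R$ lie on opposite sides in $y$. A chain therefore passes through the saddle within a single arc. All arcs are strictly concave, so there is no last arc, and we must have a spiral.

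Every second arc of the spiral lies between the two folds, where $v\lesssim|y|^3$. Since $v''\to-2\delta$ on all arcs, we get $|P|\lesssim|y|^{3/2}$ throughout, and hence $y/y_*\to1$. Now $N/\Delta\to1$, and the bracket in \eqref{eq:N} is bounded by $(1+o(1))N/|y_*|$. This contradicts Lemma~\ref{lem:spiral}. Thus $B_1$ is tame and thin.

\subsection{Case V: type $B_2$}
The plane $y=0$ is invariant, and the trajectories it contains meet the requirement of thinness. For any other trajectory we may assume that $c_2y>0$, by \eqref{eq:lin} with $\alpha=-1$. We use the fold $x=0$, for which $v=c_2yx^2$ and $G=-2\delta-6c_4y$.

If $\delta<0$ the arcs are convex, so there is a last arc. Then $U:=v/y^2$ solves \eqref{eq:B} with $\varrho=r^{1/2}$, and Lemma~\ref{lem:stable} applies.

If $\delta>0$ the arcs are concave, so a trajectory tending to $o$ is a spiral. Since $\Delta\le\varphi(0)$ and $\varphi$ is convex,
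\[
v=\Delta-\varphi(y)\le\Delta\,\frac{\varphi(0)-\varphi(y)}{\varphi(0)}\le\Delta|y|\,\frac{\varphi'(0)}{\varphi(0)}=(2+o(1))\frac{\Delta|y|}{|y_*|}.
\]
As $|J/w|=v/(3|y|)$, the bracket in \eqref{eq:N} is bounded by $(\frac23+o(1))N/|y_*|$, and $N/\Delta\to1$. This contradicts Lemma~\ref{lem:spiral}. So $B_2$ is thin.

\subsection{Case VI: type $H$}
The field $\V$ is homogeneous for the weights $(1,1,2)$. In weighted polar coordinates $(\varrho,\omega)$ it induces an analytic vector field $Y$ on the sphere. The zeros of $Y$ are finitely many, and of two kinds.

The first kind consists of the rays of equilibria $x=sy$, with $\chi'(s)=0$. There $C_{xx}\ne0$ and $G=(s-6\chi(s))y\neq0$. So the eigenvalues of $Y$ are nonzero, and either real and opposite or purely imaginary.

The second kind consists of the trajectories $x=sy$, $\theta=\frac12sy^2$, with $6\chi(s)=s$. Near them, $U:=C/y^3$ solves
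\[
\partial^2U+5\partial U+6U=\chi^{-1}(U).
\]
The characteristic polynomial is $\mu^2+5\mu+6-1/\chi'(s)$, so these zeros are hyperbolic.

Let a trajectory of $\V$ tend to $o$, and apply the Poincar\'e--Bendixson theorem to its projection to the sphere. If the projection converges to a zero of the second kind, Lemma~\ref{lem:stable} applies. It cannot converge to a saddle of the first kind, because the convergence would be exponential and $\varrho$ would have a positive limit. In the remaining cases, the projection is a closed orbit, or it winds towards a closed orbit, a zero with imaginary eigenvalues, or a cycle of hyperbolic saddles.

In these cases there is a return map $\Pi$ on an analytic transversal. By homogeneity, we can choose the parameter $\sigma$ on the transversal so that the flux form of $\V$ on the cone over it is $\varrho^4\,d\varrho\wedge d\sigma$. The return map of $\V$ has the form $(\varrho,\sigma)\mapsto(\Lambda(\sigma)\varrho,\Pi(\sigma))$. It preserves the flux, so
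\begin{equation}\label{eq:flux}
\Lambda^5\,\Pi'=1 .
\end{equation}

Suppose that the projection winds towards $\sigma=0$ from the side $\sigma>0$, so that $\Pi(\sigma)<\sigma$ along it. We claim that $\Pi'\le1$ near $0$. For a closed orbit or a zero, this holds because $\Pi$ is a convergent series in $\sigma$ or in $\sqrt\sigma$, respectively. For a cycle of hyperbolic saddles we use Ilyashenko's theorem \cite{Il}, see also \cite[Section 24]{IY}. It states that, in the logarithmic chart, $\Pi$ extends holomorphically to a standard quadratic domain and has an asymptotic Dulac series there, which is trivial only if $\Pi$ is the identity. So $\Pi(\sigma)-\sigma$ has a nonzero leading term $c\,\sigma^\alpha(\log\sigma)^l$ with $\alpha>0$. By Cauchy's estimates this asymptotic relation can be differentiated, and the claim follows. By \eqref{eq:flux} we get $\Lambda\ge1$, so the trajectory does not tend to $o$.

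Finally, if the projection is a closed orbit, then $\Lambda<1$ on it. By \eqref{eq:flux} the orbit is hyperbolic. Hyperbolic closed orbits form countably many families depending analytically on $a$, and the cones over them are two-dimensional. Thus $H$ is thin, and Proposition~\ref{prop:local} is proved.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Every point of $\abn\setminus\{e\}$ is the displacement of an extremal starting at some nonzero $\lambda\in\Z\cap\mfk g^*$. We distinguish four cases.

\emph{(i) The vector $b$ vanishes.} Then $\lambda$ descends to the metabelian group $\G/\G''$, and the projected curve is singular there. By \cite{LLNPR}, the endpoints of singular curves form a negligible set in every metabelian Lie group with a polarization of rank 2. The preimage of this set in $\G$ is negligible.

In the other cases $b\neq0$.

\emph{(ii) All the degenerate equilibria met by the extremal are of type $A_1$, $A_2$ or $B_1$.} We conclude by Propositions~\ref{prop:tame} and~\ref{prop:local}.

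In the last two cases the extremal meets a degenerate equilibrium of some other type. In particular, both of its ends belong to $\Sigma$.

\emph{(iii) The sheet of $\lambda$ contains a residual equilibrium.} Let $\mathcal O$ be the union of such sheets. By Lemmas~\ref{lem:moduli} and~\ref{lem:count}, each cone $\mathcal O\cap\Z_{\nu,d}$ has dimension at most $\nu+d+1$. We conclude by Proposition~\ref{prop:count}.

\emph{(iv) The sheet contains no residual equilibrium, but contains one of type $A_2^*$, $A_3$, $B_2$ or $H$.} Let $\mathcal O$ be the union of such sheets. For each of them, the degenerate equilibria in $\R^3$ are isolated, hence finitely many. This forces $d=3$, because they form a union of fibres of the submersion onto the sheet. The set of all equilibria in the sheet has dimension at most 1.

By Lemmas~\ref{lem:moduli} and~\ref{lem:count}, $\mathcal O\cap\Z_{\nu,3}$ is a union of three-dimensional sheets and has dimension at most $\nu+5$. Its degenerate equilibria thus form a semialgebraic set of dimension at most $\nu+2$, and its nondegenerate ones a set of dimension at most $\nu+3$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:nondeg}, the cone $\Sigma\cap\mathcal O\cap\Z_{\nu,3}$ is covered by countably many Lipschitz images of $\R^{\nu+4}$. Since $\nu+4=\nu+d+1$, Proposition~\ref{prop:count} applies. \qed

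\section{Two open problems}\label{sec:open}

In rank 2 and step 4, the set $\abn$ has codimension at least 3, see \cite{BV}. We do not know whether the same bound holds, in the sense of Hausdorff dimension, in step 5. Proposition~\ref{prop:count} ignores how an extremal switches at the equilibria that are not tame, and a sharp bound would require this information.

In step 6 the ideal spanned by the layers of degree at least 3 is no longer abelian, and the reduction to \eqref{eq:model} is not available. Our argument leaves open the Sard problem for Carnot groups of rank 2 and step 6.

\end{document}
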